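\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Coherent systems with $k\le n$]
{On the non-emptiness and irreducibility of moduli spaces of coherent systems
with $k\le n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider coherent systems of type $(n,d,k)$, with $k\le n$, on a smooth curve
of genus $g\ge2$. A theorem of Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and
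Newstead says exactly when the moduli space of $\alpha$-stable systems is
non-empty. It also provides a component of the expected dimension, which is
the whole space for large $\alpha$. We give a short direct proof. All the
systems needed lie in one Quot scheme. If the general bundle of this family
had a destabilising subbundle, then Serre duality would identify two spaces of
homomorphisms, and Riemann--Roch shows that these spaces differ. No parameter
count, description of the large $\alpha$ moduli space, or existence theorem of
Brill--Noether theory is used.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

Fix a smooth projective curve $C$ of genus $g\ge2$. By a coherent system of
type $(n,d,k)$ one means a vector bundle $E$ on $C$, of rank $n$ and degree
$d$, together with a $k$-dimensional subspace $V\subset H^0(E)$. Moduli spaces
for these objects were constructed in \cite{KN,LeP,RV}, one for each value of
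a real parameter $\alpha$. For $k\le n$, the basic result about them is
Theorem A of Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and Newstead
\cite{BGMMN}. The purpose of this paper is to give a simpler proof of that
theorem. We first recall the terminology; a fuller account is in \cite{BGMN}.

\begin{definition}
A {\em subsystem} of $(E,V)$ consists of a non-zero subbundle $E'\subset E$
and a subspace $V'\subset V\cap H^0(E')$. Put
$$\mu_\alpha(E,V)=\frac{d+\alpha k}{n}.$$
The system $(E,V)$ is {\em $\alpha$-stable} if
$\mu_\alpha(E',V')<\mu_\alpha(E,V)$ for each subsystem other than $(E,V)$
itself, and {\em $\alpha$-semistable} if the same holds with $\le$. The moduli
space of $\alpha$-stable systems is written $G(\alpha)=G(\alpha;n,d,k)$.
\end{definition}

\begin{definition}
The system $(E,V)$ is {\em injective} if $V\otimes\cO\to E$ is an injective
map of sheaves. We write $U(\alpha)\subset G(\alpha)$ for the locus of
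injective systems.
\end{definition}

The {\em critical values} are $0$ and those $\alpha>0$ at which some system of
type $(n,d,k)$ has the same $\mu_\alpha$ as a subsystem of type $(n',d',k')$
with $k'/n'\ne k/n$. They form a discrete set, and neither stability nor
semistability changes between consecutive ones. As usual, $G_L$ stands for
$G(\alpha)$ with $\alpha$ just below $\frac d{n-k}$. If $k=n$, we read
$\frac d{n-k}$ as $\infty$, and $G_L$ is $G(\alpha)$ for $\alpha\gg0$
\cite[Propositions 4.2 and 4.6]{BGMN}. The expected dimension of $G(\alpha)$
is
$$\beta(n,d,k)=n^2(g-1)+1-k(k-d+n(g-1)).$$

The following statement contains \cite[Theorem A]{BGMMN}, together with the
refinement on stability of $E$ given in \cite[Theorem 3.3(v)]{BGMMN}.

\medskip
\noindent{\bf Theorem A [Corollaries \ref{cor:alphaI} and \ref{cor:irred},
Proposition \ref{prop:nec}, Theorem \ref{th:main}].}
{\it Let $n\ge2$ and $0<k\le n$.
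\begin{itemize}
\item[(a)] The space $G(\alpha;n,d,k)$ is non-empty precisely when
\begin{equation}\label{eq:alpha}
\alpha>0,\qquad (n-k)\alpha<d
\end{equation}
and
\begin{equation}\label{eq:type}
d>0,\qquad k\le n+\frac1g(d-n),\qquad (n,d,k)\ne(n,n,n).
\end{equation}
Moreover, if \eqref{eq:type} holds, there is an injective system $(E,V)$ with
$E$ stable which is $\alpha$-stable for all $\alpha$ satisfying
\eqref{eq:alpha}.
\item[(b)] If $G(\alpha)\ne\emptyset$, then $U(\alpha)$ is non-empty, open,
smooth and irreducible of dimension $\beta(n,d,k)$, and its closure is
birational to $G_L$.
\item[(c)] Let $d>0$ and $\epsilon=\min\{k-1,g\}$. There is a critical value
$\alpha_I\in[0,\frac d{n-k})$ with
\begin{equation}\label{eq:alphaI}
\alpha_I\le\max\left\{\frac{(k-1)(d-n)-n\epsilon}{k(n-k+1)},\,0\right\}
\end{equation}
such that, for $\alpha>\alpha_I$, all $\alpha$-semistable systems are
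injective. For these $\alpha$ we have $G(\alpha)=U(\alpha)$, so $G(\alpha)$ is
either empty or smooth, irreducible of dimension $\beta(n,d,k)$ and birational
to $G_L$.
\end{itemize}}
\medskip

The hard part is to find a stable bundle containing $\cO^{\oplus k}$. In
\cite{BGMMN} this is taken from two earlier theorems. For $d\le n$ it is the
theorem of Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}, which rests on a
count of destabilising diagrams and a delicate numerical inequality, with a
separate treatment of $d=n$. For $d>n$ it is deduced from a theorem of Mercat
\cite[Th\'eor\`eme A.5]{M2}. The proof in \cite{BGMMN} also uses the
description of $G_L$ in \cite{BG} and \cite[Theorems 5.4 and 5.6]{BGMN}, and a
further parameter count for irreducibility. The later survey
\cite[section 4]{N} takes the same route, and we know of no other.

We replace all these ingredients by one argument. Let $E_1$ be a destabilising
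subbundle for the general injective system $(E,V)$. By generic smoothness,
$E_1$ follows $(E,V)$ in all its first order deformations. Dually, every
homomorphism $E/E_1\to E_1\otimes K$, where $K$ is the canonical bundle, takes
its values in $V\otimes K$. But Riemann--Roch produces too many such
homomorphisms.

The idea of viewing these nilpotent Higgs fields as conormal vectors comes from
Laumon \cite{La}, whose theorem that the general bundle is very stable is the
model for our argument (it corresponds to $k=0$). Our parameter space is a
variant of the space of matrix divisors, for which see \cite{BGL}. The
contribution of this paper is to apply these ideas to injective coherent
systems, and to give the estimate in Proposition \ref{prop:stable} that makes
them work in all degrees.

From the theory of coherent systems we quote only two general facts.
\begin{itemize}
\item[(F1)] \cite{KN,LeP} $\alpha$-stability is an open condition in families,
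and $G(\alpha)$ is a coarse moduli space. Any further open condition defines
an open subscheme of $G(\alpha)$, which is the coarse moduli space of the
$\alpha$-stable systems satisfying that condition.
\item[(F2)] \cite{He}, \cite[Proposition 3.10]{BGMN} $G(\alpha)$ is smooth of
dimension $\beta(n,d,k)$ at each point $(E,V)$ where the Petri map
$\Hom(E,V\otimes K)\to\Hom(E,E\otimes K)$ is injective.
\end{itemize}

Section \ref{section:klen} contains the bound on $\alpha_I$ and the necessary
conditions. These are the elementary parts of the theorem, and there we only
shorten known arguments. In section \ref{section:family} we construct the
parameter space and deduce irreducibility. Section \ref{section:deform} gives
the duality statement (the Deformation Lemma), and section \ref{section:exist}
uses it to prove existence. The results of \cite{BGMMN} on flips and on the
topology of the moduli spaces (Theorems B, C and D there) are not discussed.

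The ground field is $\CC$, and $C$ is irreducible but need not be general. We
write $\mu(E)$ for the slope of a bundle $E$. Unless otherwise stated, $n\ge2$
and $0<k\le n$.

\section{Necessary conditions for $k\le n$}\label{section:klen}

We begin with the bound on $\alpha_I$. As in \cite[Lemma 2.4]{BGMMN}, it comes
from Clifford's Theorem applied to a determinant.

\begin{lemma}\label{lemma:noninj}
Let $\alpha>0$. If $(E,V)$ is $\alpha$-semistable and not injective, then
$$k(n-k+1)\alpha\le(k-1)(d-n)-n\epsilon.$$
\end{lemma}

\begin{proof}
Take a minimal subspace $W\subset V$ for which $W\otimes\cO\to E$ is not
injective, and write $\dim W=l+1$, so that $1\le l\le k-1$. By minimality, the
image $I$ has rank $l$, the kernel is a line bundle $L^*$, and $L^*$ does not
lie in $W'\otimes\cO$ for any hyperplane $W'\subset W$. Hence $W^*\to H^0(L)$
is injective and $h^0(L)\ge l+1$. Clifford's Theorem (if $L$ is special) or
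Riemann--Roch (if it is not) gives $\deg I=\deg L\ge l+\min\{l,g\}$. The
saturation of $I$ and the space $W$ form a subsystem, so
$$1+\min\left\{1,\frac gl\right\}+\alpha\left(1+\frac1l\right)
\le\frac{d+\alpha k}n.$$
The left-hand side decreases with $l$. We may therefore replace $l$ by $k-1$,
and this gives the result.
\end{proof}

\begin{corollary}\label{cor:alphaI}
If $d>0$, there is a critical value $\alpha_I\in[0,\frac d{n-k})$ satisfying
\eqref{eq:alphaI}, above which all $\alpha$-semistable systems are injective.
\end{corollary}

\begin{proof}
Let $\alpha_I$ be the supremum of $0$ and of those $\alpha>0$ for which a
non-injective $\alpha$-semistable system exists. The lemma gives
\eqref{eq:alphaI}, and hence $\alpha_I<\frac d{n-k+1}$. Semistability does not
change near a non-critical value, so $\alpha_I$ is critical.
\end{proof}

The next inequality appears in \cite{BGN}. The proof by tensoring with $K$ is
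Mercat's \cite{M1} (see also \cite[section 3]{BGMMN2}), and it is valid for
all $n\ge1$ and $k\ge0$.

\begin{lemma}\label{lemma:kbound}
If $(E,V)$ is injective and $h^0(E^*)=0$, then $kg\le d+n(g-1)$, that is,
$k\le n+\frac1g(d-n)$.
\end{lemma}

\begin{proof}
We have $V\otimes K\subset E\otimes K$ and $h^1(E\otimes K)=0$. So
$kg\le h^0(E\otimes K)=d+n(g-1)$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $G(\alpha;n,d,k)\ne\emptyset$, then \eqref{eq:alpha} and \eqref{eq:type}
hold.
\end{proposition}

\begin{proof}
Let $(E,V)$ be $\alpha$-stable and put $m=\mu_\alpha(E,V)$. The subsystem
$(E,0)$ shows that $\alpha>0$. A non-zero section in $V$ with $z$ zeros spans
a line subbundle of degree $z$, so $z+\alpha<m$. In particular $\alpha<m$,
which says that $(n-k)\alpha<d$ and implies $d>0$. If $d>n$, nothing remains
to be proved.

If $d\le n$, then $m\le1+\alpha$, so $z$ is always $0$. Thus $V\otimes\cO$ is
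a subbundle of $E$, and $k<n$ because $d>0$. The kernel of a non-zero map
$E\to\cO$ would have rank $n-1$ and degree at least $d$, and would contain at
least $k-1$ independent sections from $V$. It would give a subsystem with
$\mu_\alpha\ge\frac{nm-\alpha}{n-1}>m$. Hence $h^0(E^*)=0$, and Lemma
\ref{lemma:kbound} applies.
\end{proof}

We shall also need a rough bound on the sections of a semistable bundle. It is
not new (compare \cite{BGN,IT,M1,Re}), but it has a quick proof.

\begin{lemma}\label{lemma:h0}
Let $Q$ be a semistable bundle of rank $q$ and slope $\nu$. Then
\begin{itemize}
\item[(i)] $h^0(Q)/q\le\max\{1,\nu\}$;
\item[(ii)] if $\nu\le1$ and $h^0(Q^*)=0$, then $h^0(Q)/q\le(\nu+g-1)/g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I\subset Q$ be the subsheaf generated by $H^0(Q)$. A non-zero map from a
globally generated bundle to $\cO$ is non-zero on sections, so it splits. Thus
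$I=\cO^{\oplus s}\oplus B$, with $B$ globally generated and $h^0(B^*)=0$.

Let $D$ be a sum of $g-1$ general points, so that $h^0(K(-D))=1$. A map
$B\to K(-D)$ lands in the copy of $\cO$ generated by $H^0(K(-D))$, and is
therefore zero. By Serre duality $h^1(B(D))=0$, so
$$h^0(B)\le h^0(B(D))=\deg B\le\nu\rk B.$$
Hence $h^0(Q)=s+h^0(B)\le\max\{1,\nu\}\rk I$, which proves (i). If $\nu\le1$,
this reads $h^0(Q)\le\rk I$, so the surjection $H^0(Q)\otimes\cO\to I$ is an
isomorphism. Now (ii) is Lemma \ref{lemma:kbound} for $(Q,H^0(Q))$.
\end{proof}

\section{A parameter space for injective coherent systems}\label{section:family}

For a family of bundles $E_t$, the Kodaira--Spencer map $\kappa_t$ takes the
tangent space at $t$ to $H^1(E_t\otimes E_t^*)$. Serre duality and the trace
identify the dual of the latter space with $\Hom(E_t,E_t\otimes K)$.

\begin{proposition}\label{prop:family}
Any finite set of injective coherent systems of type $(n,d,k)$ is contained in
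a family $(E_t,V)_{t\in T}$ of injective coherent systems such that
\begin{itemize}
\item[(i)] $T$ is a smooth irreducible variety;
\item[(ii)] for all $t\in T$, the annihilator of the image of $\kappa_t$ is
the subspace $\Hom(E_t,V\otimes K)$ of $\Hom(E_t,E_t\otimes K)$.
\end{itemize}
\end{proposition}

\begin{proof}
Identify the given spaces of sections with one space $V$. Choose a line bundle
$M$ such that, for each given $E$, the bundle $E\otimes M$ is globally
generated and $h^1(E\otimes M)=0$. Put
$$A=(V\otimes\cO)\oplus(M^*)^{\oplus(n-k)}.$$
Using $n-k$ general sections of $E\otimes M$, extend $V\otimes\cO\to E$ to an
injection $A\to E$. Then $E^*$ is a subsheaf of $A^*$ of colength
$c=d-\deg A$.

The Quot scheme of all subsheaves $E^*\subset A^*$ of colength $c$ is smooth,
because $\Ext^1(E^*,A^*/E^*)$ is $H^1$ of a torsion sheaf. It is the image of
the variety of chains $A^*=B_0\supset\dots\supset B_c$ with steps of colength
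$1$. That variety is built from a point by $c$ times taking the product with
$C$ and passing to a $\PP^{n-1}$-bundle, so the Quot scheme is irreducible.
Dualising the universal subsheaf gives a family of injections
$V\otimes\cO\subset A\to E_t$. Let $T$ be the open set where
$h^1(E_t\otimes M)=0$. It contains the given systems and satisfies (i).

Write $E=E_t$. The tangent space of $T$ at $t$ is $\Hom(E^*,A^*/E^*)$, and
$\kappa_t$ is, up to sign, the coboundary map of
$$0\lra E\otimes E^*\lra E\otimes A^*\lra E\otimes(A^*/E^*)\lra0.$$
Its image is the kernel of $H^1(E\otimes E^*)\to H^1(E\otimes A^*)$. The
annihilator of this kernel is the image of the dual map, namely
$\Hom(E,A\otimes K)\subset\Hom(E,E\otimes K)$. Finally
$\Hom(E,M^*\otimes K)=H^1(E\otimes M)^*=0$, so
$\Hom(E,A\otimes K)=\Hom(E,V\otimes K)$.
\end{proof}

\begin{corollary}\label{cor:irred}
The set $U(\alpha)$ is open in $G(\alpha)$. If it is non-empty, it is smooth
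and irreducible of dimension $\beta(n,d,k)$.
\end{corollary}

\begin{proof}
Injectivity is an open condition, and it makes the Petri map injective. So
(F1) and (F2) give everything except irreducibility. Place any two points of
$U(\alpha)$ in a family as above. The $\alpha$-stable members form an
irreducible open subset of $T$, whose image in $U(\alpha)$ contains both
points. As any two of its points lie in an irreducible subset, $U(\alpha)$ is
irreducible.
\end{proof}

\section{The Deformation Lemma}\label{section:deform}

We now work out what happens if none of the bundles $E_t$ is stable.

\begin{lemma}\label{lemma:deform} {\bf (Deformation Lemma)}
Let $(E_t,V)_{t\in T}$ be a family of injective coherent systems with
properties {\rm(i)} and {\rm(ii)} of Proposition \ref{prop:family}, in which
no $E_t$ is stable. Then some member $(E,V)$ admits an exact sequence of
non-zero bundles
\begin{equation}\label{eq:destab}
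0\lra E_1\lra E\lra E_2\lra0
\end{equation}
such that
\begin{itemize}
\item[(a)] $E_2$ is semistable and $\mu(E_2)\le\mu(E)\le\mu(E_1)$;
\item[(b)] $\Hom(E_2,E_1\otimes K)=\Hom(E_2,N\otimes K)$, where
$N=E_1\cap(V\otimes\cO)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $E_t$ has a sequence \eqref{eq:destab} satisfying (a): take for $E_2$ a
non-zero quotient bundle of least rank among those of slope at most
$\mu(E_t)$. Such sequences are parametrised by open subsets of countably many
relative Quot schemes over $T$. Divide these into countably many smooth
irreducible locally closed subvarieties. Since $\CC$ is uncountable, one of
them, say $R$, dominates $T$. By generic smoothness, the differential of
$R\to T$ is surjective at some point of $R$. Let \eqref{eq:destab} be the
corresponding sequence, with $E=E_t$.

Every tangent vector at $t$ lifts to $R$, and over $R$ the subbundle $E_1$
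deforms together with $E$. So every class in the image of $\kappa_t$ is
represented by a \v Cech cocycle $(\xi_{ij})$ of local endomorphisms which
preserve $E_1$. Regard $\theta\in\Hom(E_2,E_1\otimes K)$ as a map
$E\to E\otimes K$. Then $\theta\xi_{ij}$ vanishes on $E_1$ and has image in
$E_1\otimes K$, so its trace is zero. Thus $\theta$ annihilates the image of
$\kappa_t$. By property (ii), $\theta$ takes values in $V\otimes K$, and hence
in $N\otimes K$.
\end{proof}

\begin{remark}\label{rmk:k=0}
Proposition \ref{prop:family} and Lemma \ref{lemma:deform} hold also for
$k=0$, with the same proofs. In that case (b) says that
$\Hom(E_2,E_1\otimes K)=0$, whereas $\chi(E_2^*\otimes E_1\otimes K)>0$ by
(a). This recovers the classical fact, used below, that $C$ carries stable
bundles of every rank and degree.
\end{remark}

The sheaf $N$ is the kernel of $V\otimes\cO\to E_2$, so it is a subbundle of
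$V\otimes\cO$. This limits the size of the right-hand side of (b).

\begin{lemma}\label{lemma:N}
Let $N$ be a subbundle of $V\otimes\cO$ of rank $r$, and let $Q$ be a bundle.
Then
$$\dim\Hom(Q,N\otimes K)\le r\,h^1(Q).$$
If equality holds and $h^1(Q)>0$, then $N=W\otimes\cO$ for a subspace
$W\subset V$.
\end{lemma}

\begin{proof}
Put $H=\Hom(Q,K)$, a space of dimension $h^1(Q)$. For suitably ordered
coordinates on $V$, the generic fibre of $N$ is given by equations
$x_j=\sum_{i\le r}f_{ji}x_i$ $(j>r)$, where the $f_{ji}$ are rational
functions on $C$. A map $Q\to N\otimes K$ is a $k$-tuple
$(\phi_1,\dots,\phi_k)$ of elements of $H$ satisfying these equations. It is
determined by $\phi_1,\dots,\phi_r$, which gives the inequality.

If equality holds, then $\phi_1,\dots,\phi_r$ can be chosen freely, so
$f_{ji}H\subset H$ for all $i$, $j$. When $H\ne0$, multiplication by $f_{ji}$
has an eigenvector in $H$, so $f_{ji}$ is constant.
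\end{proof}

\section{Existence of stable coherent systems}\label{section:exist}

Throughout this section we assume \eqref{eq:type}. We first specify the sense
in which our systems have to be general.

\begin{definition}
Let $(E,V)$ be injective and put $F=E/(V\otimes\cO)$. We call $(E,V)$
{\em regular} if either
\begin{itemize}
\item $k<n$, $F$ is a semistable bundle and $h^0(E^*)=0$; or
\item $k=n$, $F$ is supported at $d$ distinct points $p_1,\dots,p_d$, and any
$n$ of the lines $\ell_i=\ker(V\to E|_{p_i})$ are linearly independent.
\end{itemize}
\end{definition}

Regularity is an open condition in families. Note that, in the second case,
$d>n$ by \eqref{eq:type}, and $F$ has length $1$ at each $p_i$.

\begin{lemma}\label{lemma:regular}
Regular coherent systems of type $(n,d,k)$ exist.
\end{lemma}

\begin{proof}
For $k<n$ we use the extensions of \cite{BGN}. Take a stable bundle $F$ of
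rank $n-k$ and degree $d$. By \eqref{eq:type}, $h^0(F^*)=0$ and
$h^1(F^*)=d+(n-k)(g-1)\ge k$. A choice of $k$ independent classes in
$H^1(F^*)$ defines an extension $0\to V\otimes\cO\to E\to F\to0$. The
coboundary $V^*\to H^1(F^*)$ of the dual sequence is injective, so
$h^0(E^*)=0$.

For $k=n$, choose distinct points $p_1,\dots,p_d$ and lines
$\ell_1,\dots,\ell_d\subset V$ in general position. Let $E^*$ be the sheaf of
sections of $V^*\otimes\cO$ whose value at each $p_i$ vanishes on $\ell_i$.
\end{proof}

\begin{lemma}\label{lemma:sub}
Let $(E,V)$ be regular and let $E'\subset E$ be a subbundle of rank $n'<n$.
Put $N=E'\cap(V\otimes\cO)$ and $r=\rk N$.
\begin{itemize}
\item[(i)] If $k<n$, then $\deg E'\le(n'-r)\frac d{n-k}$.
\item[(ii)] If $k=n$ and $N=W\otimes\cO$ with $W\subset V$, then
$\deg E'\le n'$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $E'/N$ is a subsheaf of $F$. Since $\deg N\le0$, semistability
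of $F$ gives (i). In (ii), $\dim W=n'$ and $\deg E'$ is the length of $E'/N$,
which is the number of $i$ with $\ell_i\subset W$. Any $n'+1$ of the $\ell_i$
are independent, so this number is at most $n'$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:stable}
There is a regular coherent system $(E,V)$ of type $(n,d,k)$ with $E$ stable.
\end{proposition}

\begin{proof}
Suppose not. Place a regular system in a family as in Proposition
\ref{prop:family}, shrink $T$ so that all members are regular, and apply the
Deformation Lemma. With the notation of that lemma, put
$$n_i=\rk E_i,\quad \mu_i=\mu(E_i),\quad \mu=\frac dn,\quad r=\rk N,\quad
\eta=\frac{h^0(E_2)}{n_2}.$$
By Riemann--Roch, statement (b) and Lemma \ref{lemma:N},
\begin{equation}\label{eq:chain}
n_1n_2(g-1+\mu_1-\mu_2)\le\dim\Hom(E_2,N\otimes K)\le r\,h^1(E_2).
\end{equation}
The left-hand side is positive, so $h^1(E_2)>0$. Since $\mu_1\ge\mu$ and
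$h^1(E_2)=n_2(g-1+\eta-\mu_2)$, we obtain
\begin{equation}\label{eq:key}
g-1+\mu-\mu_2\le\frac r{n_1}\,(g-1+\eta-\mu_2).
\end{equation}

\smallskip
\noindent{\em Case 1: $d>n$.}
Lemma \ref{lemma:h0}(i) gives $\eta\le\max\{1,\mu_2\}\le\mu$. As $r\le n_1$,
equality must hold in \eqref{eq:key}, and hence throughout \eqref{eq:chain},
with $r=n_1$. By Lemma \ref{lemma:N}, $N$ has the form $W\otimes\cO$. Lemma
\ref{lemma:sub} now gives $\mu_1\le0$ if $k<n$, and $\mu_1\le1$ if $k=n$. Both
contradict $\mu_1\ge\mu>1$.

\smallskip
\noindent{\em Case 2: $d\le n$.}
Put $\lambda=k/n$ and $\tau=(\mu+g-1)/g$. By \eqref{eq:type}, $\lambda\le\tau$
and $\lambda<1$. Lemma \ref{lemma:sub}(i) gives
$n_1\frac dn\le\deg E_1\le(n_1-r)\frac d{n-k}$, so $r/n_1\le\lambda$. Also
$h^0(E_2^*)\le h^0(E^*)=0$ and $\mu_2\le\mu\le1$, so $\eta\le\tau$ by Lemma
\ref{lemma:h0}(ii). Thus \eqref{eq:key} implies
$$g-1+(1-\lambda)(\mu-\mu_2)\le\lambda(g-1+\tau-\mu)=(g-1)\lambda(2-\tau).$$
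It follows that
$$1\le\lambda(2-\tau)\le\lambda(2-\lambda)=1-(1-\lambda)^2<1,$$
a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Suppose that \eqref{eq:type} holds. Then there is an injective system $(E,V)$
with $E$ stable which is $\alpha$-stable for every $\alpha$ satisfying
\eqref{eq:alpha}. For each such $\alpha$, the closure of $U(\alpha)$ is
birational to $G_L$.
\end{theorem}

\begin{proof}
Take $(E,V)$ as in Proposition \ref{prop:stable}, and let $(E',V')$ be a
subsystem of type $(n',d',k')$ other than $(E,V)$. We must show that the
affine function
$$\delta(\alpha)=\mu_\alpha(E,V)-\mu_\alpha(E',V')$$
is positive in the range \eqref{eq:alpha}. If $n'=n$, then $k'<k$ and this is
clear. If $n'<n$, then $\delta(0)>0$ because $E$ is stable. For $k=n$,
injectivity gives $k'\le n'$, so $\delta$ is non-decreasing. For $k<n$, put
$a=\frac d{n-k}$. Since $V'\otimes\cO\subset E'\cap(V\otimes\cO)$, Lemma
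\ref{lemma:sub}(i) gives $d'\le(n'-k')a$. This says that
$\mu_a(E',V')\le a=\mu_a(E,V)$. So $\delta(a)\ge0$, and $\delta$ is positive
on $(0,a)$.

Now let $\alpha$ and $\alpha'$ both satisfy \eqref{eq:alpha}. By (F1), the
injective systems which are stable for both values form a common open
subscheme of $U(\alpha)$ and $U(\alpha')$. It contains $(E,V)$, so it is dense
in both by Corollary \ref{cor:irred}. By Corollary \ref{cor:alphaI} we can
choose $\alpha'>\alpha_I$ with $G(\alpha')=G_L$, and then $U(\alpha')=G_L$.
\end{proof}

This completes the proof of Theorem A. Part (a) is Proposition \ref{prop:nec}
together with Theorem \ref{th:main}. Part (b) follows from (a), Corollary
\ref{cor:irred} and Theorem \ref{th:main}. Part (c) follows from (b) and
Corollary \ref{cor:alphaI}.

\begin{remark}
Forgetting $V$ in Proposition \ref{prop:stable}, we find a stable bundle of
rank $n$ and degree $d$ with $h^0\ge k$ whenever $k\le n$ and \eqref{eq:type}
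holds. For $d\le n$ this reproves the existence part of
\cite[Theorem B]{BGN}.
\end{remark}

\end{document}
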